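# Efficient estimation of Markov random fields and random graphs with dependent edges at almost every parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two long-standing questions about dependent data observed only once are whether maximum likelihood estimators behave classically under strong dependence, and whether any scalable estimator is equally precise. We answer both for exponential families with finite-range interactions on $\mathbb Z^d$. This class contains Ising and Potts models, spin glasses, and spatial random graphs with overlapping subpopulations. At almost every parameter, and under every stationary ergodic law with that parameter, the likelihood given the boundary is locally asymptotically normal, and its maximizer is asymptotically normal and efficient. No uniqueness, mixing condition or correlation inequality is assumed. Pseudo-likelihood estimators based on blocks of arbitrarily slowly growing size are asymptotically equivalent to the maximum likelihood estimator. Their objective functions take almost linear time to evaluate, and their confidence regions are valid at every parameter. The exceptional null set consists of singular points of the free energy and cannot be removed. As an application, we estimate the brokerage parameter of generalized $\beta$-models as precisely as if all degree parameters were known.

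## 1. Introduction

Networks, images and spatial surveys usually provide a single realization of many discrete and dependent variables. The standard models for such data are undirected graphical models with exponential parameterizations. Examples are Markov random fields [2], exponential-family random graphs [11], and generalized $\beta$-models with overlapping subpopulations [27]. Fifty years of work have shown when their parameters can be estimated. The best attainable precision is understood mainly when dependence is weak.

### 1.1. Three questions

I. Are maximum likelihood estimators asymptotically normal and efficient when dependence is strong?

II. Must an estimator that avoids the intractable normalizing constant lose precision?

III. Do the answers persist when each node of a network has a parameter of its own?

On the first question, maximum likelihood estimators of lattice fields are consistent regardless of phase transitions [6, 14]. Limit laws and efficiency have been established under weak dependence, such as Dobrushin's condition [15, 19, 21], and in special cases, such as planar Ising and mean-field models [7, 25]. For ferromagnets, correlation inequalities supply central limit theorems [24]. We know of no general result outside weak dependence.

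On the second question, Besag's coding and pseudo-likelihood estimators are asymptotically normal without weak dependence [8, 9, 16, 20]. Their convergence rates are known for many interaction structures [4, 13, 22, 23]. In general they are inefficient [3, 16]. Conditioning on the complements of larger sets improves them [18, 19], but to our knowledge full efficiency has been reached only under weak dependence or in mean-field regimes [9].

On the third question, Stewart and Schweinberger [27] obtained convergence rates for random graphs with dependent edges and a growing number of parameters. Their bounds rest on a coupling matrix that limits dependence, and they single out phase transitions as an obstacle. They give no limit laws. They also allow only $O(\log l)$ subpopulations at distance $l$ from a given one, which excludes subpopulations that overlap across a plane.

### 1.2. Probabilistic framework

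We study bounded, finite-range interactions among variables indexed by $\mathbb Z^d$, possibly in a stationary environment of covariates. The interactions may have any order, sign and strength. The field is observed in a growing cube, and the likelihood is taken conditional on the boundary, as in [15].

### 1.3. Efficiency and computational scalability

Outside a Lebesgue null set of parameters, the answers are yes to I (Theorem 1), no to II (Theorem 2), and yes to III for generalized $\beta$-models (Corollary 2).

The proof starts from the convexity of the free energy, which makes it twice differentiable almost everywhere. This is a familiar device in the theory of disordered systems. By itself it says nothing about fluctuations, because finite-volume normalizing constants differ from their limit by a surface term.

If the boundary is drawn from the field itself, however, one inequality holds with no surface error (Lemma 2). It is a quantitative form of an argument behind the Gibbs variational principle [12, Chapter 15]. It bounds both the information per site and the exponential moments of the score. Since the information per site grows with the block size, it must level off. The score of the whole window is then close to a sum of conditionally independent block scores. This last step resembles Newman's argument [24], with conditioning in place of positive association.

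### 1.4. Structure

Section 2 describes the models. Section 3 states the results and proves Theorems 1 and 2. The remaining proofs are in the appendices.

### 1.5. Notation

Distances in $\mathbb Z^d$ use the maximum norm. The window $\Lambda=\{1,\dots,L\}^d$ has $N=L^d$ sites, and limits refer to $L\to\infty$. A box $B$ is a product of integer intervals with side lengths $b_1,\dots,b_d$. Its *width* is $\min_k b_k$, and $|B|_+=\prod_k(b_k+2r)$, where $r$ is the interaction range.

We write $|\cdot|$ for cardinality and the Euclidean norm, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_\infty$ for the maximum norm and its induced matrix norm, and $\preceq$ for the positive semidefinite order. Constants $c,C>0$ may depend on the model and the true parameter $\theta^\star$, but not on $N$.

## 2. Probabilistic framework

Each site $i\in\mathbb Z^d$ carries a variable $X_i$ and a covariate $\omega_i$. The variable takes values in a standard Borel space $\mathbb A$ with a reference probability measure $\nu$, which is uniform if $\mathbb A$ is finite. The environment $\omega=(\omega_i)$ has a fixed stationary ergodic law, which may be trivial.

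### 2.1. Parameterizations

Let $s(x,\omega)\in\mathbb R^p$ and $a(x,\omega)\in\mathbb R$ be bounded measurable functions of the coordinates within distance $r$ of the origin. Let $s_i$ and $a_i$ be their translates to site $i$. For finite $W\subset\mathbb Z^d$ and $\theta\in\mathbb R^p$, put
$$
S_W=\sum_{\operatorname{dist}(i,W)\le r}s_i,\qquad A_W=\sum_{\operatorname{dist}(i,W)\le r}a_i,\qquad
f_{W,\theta}=\exp\{\langle\theta,S_W\rangle+A_W-\psi_W(\theta)\}.
$$
Here $\psi_W(\theta)$ depends on $\omega$ and on $x$ outside $W$, and makes $f_{W,\theta}$ a probability density in $x_W$ with respect to $\nu^W$.

A law $\mathbb P$ of $(X,\omega)$ is a *Gibbs law* with parameter $\theta$ if, for every finite $W$, the conditional density of $X_W$ given $\mathcal F_W=\sigma(X_{W^c},\omega)$ is $f_{W,\theta}$. Several Gibbs laws may share one parameter. Stationary ergodic ones exist for every parameter of the models below [1, 12]. The data are the values of $(X,\omega)$ within distance $2r$ of $\Lambda$.

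Call two sets *separated* if their distance exceeds $2r$. No term $s_i$ or $a_i$ involves both of two separated sets. Hence, if $W$ is a union of pairwise separated sets $B$, then
$$
f_{W,\theta}=\prod_B f_{B,\theta},\qquad S_W=\sum_BS_B,\qquad \psi_W=\sum_B\psi_B. \tag{2.1}
$$
In particular, the $X_B$ are independent given $\mathcal F_W$.

Let $G(\omega)$ be the expected conditional covariance matrix of $S_{\{0\}}$ given $(x_j)_{j\ne0}$, computed as if the $x_j$ were independent with law $\nu$.

**Assumption A.** *The matrix $\mathbb E\,G$ is positive definite.*

This is identifiability: if $u^\top(\mathbb E\,G)u=0$, then $\theta$ and $\theta+u$ define the same conditional laws.

### 2.2. Model 1: Ising and Potts models

Let $\mathbb A=\{1,\dots,q\}$ with $q\ge2$, let $a=0$, and let $e_1,\dots,e_d$ be the unit vectors. Put
$$
s=\Big(\sum_{k=1}^d\mathbb 1(x_0=x_{e_k}),\ \mathbb 1(x_0=1),\dots,\mathbb 1(x_0=q-1)\Big).
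$$
The first parameter is the inverse temperature, and the others are external fields.

### 2.3. Model 2: spin glasses

Let $\mathbb A=\{-1,1\}$, $a=0$ and $s=(\sum_k\omega_{0,k}\,x_0x_{e_k},\ x_0)$. The couplings $\omega_{i,k}$ are observed, bounded, of either sign, and not all almost surely zero.

### 2.4. Model 3: generalized $\beta$-models with dependent edges

This is the model of [27] on a spatial population. The nodes are the points of $\mathbb Z^d$. The subpopulations are the translates of a finite set with at least three points. Let $\mathcal N_i$ consist of the other nodes that share a subpopulation with $i$. Call a pair $\{i,j\}$ *near* if $\mathcal N_i\cap\mathcal N_j\ne\emptyset$, and *far* otherwise.

Let $X_i$ collect the edge indicators $X_{ij}$ of the near pairs in which $j$ follows $i$ lexicographically. With sums over these $j$, put
$$
s_i=\sum_jx_{ij}\,\mathbb 1\Big(\sum_{h\in\mathcal N_i\cap\mathcal N_j}x_{ih}x_{jh}\ge1\Big),\qquad
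a_i=\sum_j(\beta_i+\beta_j)\,x_{ij}.
$$
Thus $\theta\in\mathbb R$ is the brokerage parameter. The degree parameters $\beta_i$ form a bounded stationary ergodic field. They play the role of $\omega$, but they are *unknown*.

We also observe all far pairs among the nodes within distance $2r$ of $\Lambda$. Given $\beta$ and the near edges, these are independent, with log odds $\beta_i+\beta_j-\alpha\log N$. The level of sparsity $\alpha\in[0,1/2)$ is known. The model has more than $N$ unknown parameters.

## 3. Statistical guarantees

### 3.1. Regular parameters and block designs

The free energy is
$$
\varphi(\theta)=\lim N^{-1}\,\mathbb E\,\psi_\Lambda(\theta).
$$
Altering the terms along a surface changes $\psi_\Lambda(\theta)$ by at most a constant times the area of that surface. Cutting $\Lambda$ into subcubes therefore shows that the limit exists and does not depend on the boundary values. The function $\varphi$ is finite and convex. Put
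$$
\kappa(\delta)=\varphi(\theta^\star+\delta)+\varphi(\theta^\star-\delta)-2\varphi(\theta^\star).
$$

**Definition 1.** The parameter $\theta^\star$ is *regular* if $\kappa(\delta)=O(|\delta|^2)$ as $\delta\to0$.

By Alexandrov's theorem [10, Section 6.4], a convex function on $\mathbb R^p$ has a second-order Taylor expansion at almost every point. Hence **Lebesgue-almost every parameter is regular**.

For finite $W$, let $\ell_W(\theta)=\log f_{W,\theta}$, evaluated at the data. Define
$$
U_W=S_W-\nabla\psi_W(\theta^\star),\qquad V_W=\nabla^2\psi_W(\theta^\star),\qquad
K_W(\delta)=\log\mathbb E\big[e^{\langle\delta,U_W\rangle}\mid\mathcal F_W\big].
$$
Given $\mathcal F_W$, the score $U_W$ has mean zero and covariance $V_W$, so $K_W\ge0$. Moreover,
$$
\begin{aligned}
K_W(\delta)&=\psi_W(\theta^\star+\delta)-\psi_W(\theta^\star)-\langle\delta,\nabla\psi_W(\theta^\star)\rangle,\\
\ell_W(\theta^\star+\delta)-\ell_W(\theta^\star)&=\langle\delta,U_W\rangle-K_W(\delta).
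\end{aligned}\tag{3.1}
$$
By (2.1), all these quantities are additive over separated sets.

**Definition 2.** A *block design* is a sequence of sets $W=W_N\subseteq\Lambda$, each a union of pairwise separated boxes, such that the smallest width tends to infinity and $|W|/N\to1$. We write $v_N$ for the largest volume of a block.

The window $\Lambda$ itself is a block design with one block.

### 3.2. Maximum likelihood estimators

Let $\widehat\theta$ maximize $\ell_\Lambda$, and let $Z_N=U_\Lambda/\sqrt N$.

**Theorem 1.** *Suppose that Assumption A holds and $\theta^\star$ is regular. Let $\mathbb P$ be any stationary ergodic Gibbs law with parameter $\theta^\star$.*

*(a) There is a nonrandom positive definite matrix $\mathcal I=\mathcal I(\theta^\star,\mathbb P)$ such that $V_\Lambda/N\to\mathcal I$ in $L^1$.*

*(b) We have $Z_N\Rightarrow\mathsf N(0,\mathcal I)$ and, uniformly for $h$ in bounded sets,*
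$$
\ell_\Lambda(\theta^\star+h/\sqrt N)-\ell_\Lambda(\theta^\star)=\langle h,Z_N\rangle-\tfrac12h^\top\mathcal Ih+o_{\mathbb P}(1). \tag{3.2}
$$

*(c) With probability tending to one, $\widehat\theta$ exists and is unique. It satisfies*
$$
\sqrt N(\widehat\theta-\theta^\star)=\mathcal I^{-1}Z_N+o_{\mathbb P}(1)\ \Rightarrow\ \mathsf N(0,\mathcal I^{-1}).
$$
*Furthermore, $\nabla^2\psi_\Lambda(\widehat\theta)/N\to\mathcal I$ in probability, and $2\{\ell_\Lambda(\widehat\theta)-\ell_\Lambda(\theta^\star)\}\Rightarrow\chi^2_p$.*

*Efficiency.* Let $\mathbb P_{N,h}$ be obtained from $\mathbb P$ by redrawing $X_\Lambda$ with parameter $\theta^\star+h/\sqrt N$. The left side of (3.2) is $\log(d\mathbb P_{N,h}/d\mathbb P)$, so these experiments are locally asymptotically normal. By the convolution theorem [28, Section 3.11], the limit law of any estimator that is regular along $\mathbb P_{N,h}$ is $\mathsf N(0,\mathcal I^{-1})$ convolved with another law. This holds even for estimators that see all of $(X,\omega)$. Part (c) says that $\widehat\theta$ attains the bound.

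*Phase transitions.* Regularity concerns the free energy only along the family being fitted. It allows several coexisting phases and imposes no rate of decay on correlations. Some restriction on $\theta^\star$ is nevertheless needed.

**Proposition 1.** *Consider the Ising model on $\mathbb Z^2$ with known coupling $\lambda$ above the critical value and unknown field $\theta^\star=0$. Let $\mathbb P$ be the plus phase and $m=\mathbb E X_0>0$. Then $\mathbb P(\sqrt N\,\widehat\theta\le-t)\to0$ for every $t>4\lambda/m$. In particular, $\sqrt N\,\widehat\theta$ has no nondegenerate normal limit.*

The proof of Theorem 1 rests on three lemmas.

**Lemma 1.** *For any Gibbs law with parameter $\theta^\star$ and any finite sets $W\subseteq W'$:*

*(i) $V_{W'}\succeq\mathbb E[V_W\mid\mathcal F_{W'}]$;*

*(ii) $\mathbb E|U_{W'}-U_W|^2=\operatorname{tr}(\mathbb EV_{W'}-\mathbb EV_W)$;*

*(iii) $\mathbb EK_{W'}(\delta)\ge\mathbb EK_W(\delta)$ for all $\delta$.*

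**Proof.** We have $\mathcal F_{W'}\subseteq\mathcal F_W$, and $S_{W'}-S_W$ does not involve $X_W$. So $R=U_{W'}-U_W$ is $\mathcal F_W$-measurable. Since $\mathbb E[U_W\mid\mathcal F_W]=0$,
$$
V_{W'}=\mathbb E[V_W\mid\mathcal F_{W'}]+\mathbb E[RR^\top\mid\mathcal F_{W'}].
$$
This gives (i) and (ii). Next, $\mathbb E[R\mid\mathcal F_{W'}]=0$. Conditioning first on $\mathcal F_W$ and then applying Jensen's inequality gives
$$
K_{W'}(\delta)=\log\mathbb E\big[e^{\langle\delta,R\rangle+K_W(\delta)}\mid\mathcal F_{W'}\big]\ge\mathbb E[K_W(\delta)\mid\mathcal F_{W'}]. \qquad\square
$$

**Lemma 2.** *For any stationary Gibbs law with parameter $\theta^\star$, any box $B$ and any $\delta$,*
$$
\mathbb EK_B(\delta)+\mathbb EK_B(-\delta)\le|B|_+\,\kappa(\delta).
$$

**Proof.** The translates of $B$ by the lattice $\prod_k(b_k+2r)\mathbb Z$ are separated, and $(1+o(1))N/|B|_+$ of them lie in $\Lambda$. Apply Lemma 1(iii) to their union and to $\Lambda$. By stationarity and (3.1),
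$$
(1+o(1))\frac N{|B|_+}\,\mathbb E\big[K_B(\delta)+K_B(-\delta)\big]
\le\mathbb E\big[\psi_\Lambda(\theta^\star+\delta)+\psi_\Lambda(\theta^\star-\delta)-2\psi_\Lambda(\theta^\star)\big].
$$
Divide by $N$ and let $N\to\infty$, with $B$ and $\delta$ fixed. $\square$

**Lemma 3.** *Under the assumptions of Theorem 1, there is a nonrandom matrix $\mathcal I$ such that $\mathbb E\big\|V_B/|B|-\mathcal I\big\|\to0$ as the width of the box $B$ tends to infinity.*

**Proof.** Put $\mathcal I_B=\mathbb EV_B/|B|_+$. Apply Lemma 2 with $\delta=tu$, divide by $t^2$ and let $t\to0$. Since $S_B$ is bounded and $\theta^\star$ is regular,
$$
u^\top\mathcal I_Bu\le\limsup_{t\to0}\frac{\kappa(tu)}{t^2}\le C|u|^2\qquad\text{for every box }B. \tag{3.3}
$$

Fix $B$, and let the width of another box $B'$ tend to infinity. Classify the translates $B+j\subseteq B'$ by the residue of $j$ modulo the lattice of Lemma 2. There are $|B|_+$ classes, and each is a separated family. Apply Lemma 1(i) to each class and average:
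$$
\frac{V_{B'}}{|B'|}\succeq\mathbb E[Y\mid\mathcal F_{B'}],\qquad
Y=\frac1{|B|_+|B'|}\sum_{j:\,B+j\subseteq B'}V_{B+j}. \tag{3.4}
$$
By the mean ergodic theorem, $Y\to\mathcal I_B$ in $L^1$. The same then holds for $\mathbb E[Y\mid\mathcal F_{B'}]$.

Taking expectations in (3.4) gives $\liminf u^\top\mathcal I_{B'}u\ge u^\top\mathcal I_Bu$ for every $B$. So $u^\top\mathcal I_{B'}u$ converges to $\sup_Bu^\top\mathcal I_Bu$, which is finite by (3.3). By polarization, $\mathcal I_{B'}$ converges to a matrix $\mathcal I$, and $\mathcal I_B\preceq\mathcal I$ for all $B$.

The difference between the two sides of the inequality in (3.4) is positive semidefinite, and its expected trace tends to $\operatorname{tr}(\mathcal I-\mathcal I_B)$. Therefore
$$
\limsup\mathbb E\big\|V_{B'}/|B'|-\mathcal I\big\|\le2\operatorname{tr}(\mathcal I-\mathcal I_B).
$$
The right side tends to zero as the width of $B$ grows. $\square$

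**Proof of Theorem 1.** We argue for an arbitrary block design $W$, whose blocks are denoted by $B$. The theorem is the case $W=\Lambda$.

**Step 1: All block designs have asymptotically the same score.** By Lemma 3,
$$
\mathbb E\Big\|\frac{V_W}N-\mathcal I\Big\|\le\sum_B\frac{|B|}N\,\mathbb E\Big\|\frac{V_B}{|B|}-\mathcal I\Big\|+\Big(1-\frac{|W|}N\Big)\|\mathcal I\|\to0.
$$
Lemma 4 in Appendix A shows that $\mathcal I$ is positive definite, which proves (a). Lemma 1(ii) now gives
$$
\mathbb E|U_\Lambda-U_W|^2=o(N). \tag{3.5}
$$

**Step 2: The score is conditionally normal.** Choose integers $b_N\to\infty$ of smaller order than the smallest width in $W$, with $b_N^d=o(\sqrt N)$. Pack separated cubes of side $b_N$ into each block of $W$. Their union $W'$ is again a block design.

Given $\mathcal F_{W'}$, the vector $U_{W'}$ is a sum of independent centered vectors of norm $O(b_N^d)=o(\sqrt N)$. Its covariance is $V_{W'}=N(\mathcal I+o_{\mathbb P}(1))$ by Step 1. Lindeberg's theorem gives, for each $t\in\mathbb R^p$,
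$$
\mathbb E\big[e^{\mathrm i\langle t,U_{W'}\rangle/\sqrt N}\mid\mathcal F_{W'}\big]\to e^{-t^\top\mathcal It/2}
$$
in probability, and hence in $L^1$. Take conditional expectations given $\mathcal F_W\subseteq\mathcal F_{W'}$. By (3.5), applied to both designs, we may replace $U_{W'}$ with $U_W$.

Thus the conditional law $\Gamma_N$ of $U_W/\sqrt N$ given $\mathcal F_W$ converges weakly to $\mathsf N(0,\mathcal I)$, in probability. In particular, $Z_N\Rightarrow\mathsf N(0,\mathcal I)$.

**Step 3: Exponential moments converge.** Let
$$
k_N(h)=K_W(h/\sqrt N)=\log\int e^{\langle h,z\rangle}\,\Gamma_N(dz)\ge0.
$$
For fixed $h$ and large $N$, Lemma 2 and regularity give
$$
\mathbb Ek_N(h)\le\sum_B|B|_+\,\kappa(h/\sqrt N)\le C|h|^2.
$$
So $k_N(h)=O_{\mathbb P}(1)$ for every $h$. Since $e^{T|z|}\le\sum_{j=1}^p(e^{T\sqrt p\,z_j}+e^{-T\sqrt p\,z_j})$, it follows that
$$
\int e^{T|z|}\,d\Gamma_N=O_{\mathbb P}(1)\qquad\text{for every }T>0. \tag{3.6}
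$$

Let $g$ be continuous with $|g(z)|\le Ce^{T|z|}$. The contribution of $\{|z|>R\}$ to $\int|g|\,d\Gamma_N$ is at most $Ce^{-R}\int e^{(T+1)|z|}d\Gamma_N$. By (3.6) and Step 2, $\int g\,d\Gamma_N$ therefore converges in probability to the integral of $g$ under $\mathsf N(0,\mathcal I)$.

Apply this to $e^{\langle h,z\rangle}$ and its first two derivatives in $h$. By (3.6), the derivatives of $e^{k_N(h)}$ up to order three are $O_{\mathbb P}(1)$ uniformly on bounded sets. The convergence is thus uniform on such sets. Since $e^{k_N}\ge1$, we obtain
$$
k_N(h)\to\tfrac12h^\top\mathcal Ih,\qquad\nabla^2k_N(h)\to\mathcal I \tag{3.7}
$$
in probability, uniformly on bounded sets.

**Step 4: Maximization.** Equations (3.1), (3.5) and (3.7) give (3.2) with $\ell_W$ in place of $\ell_\Lambda$. This proves (b).

The left side of (3.2) is concave in $h$. Fix $\varepsilon>0$. With probability tending to one, it is larger at $\mathcal I^{-1}Z_N$ than anywhere on the sphere of radius $\varepsilon$ about that point. Its maximum is then attained inside the sphere, as in [17]. The maximizer is unique whenever $V_W$ is positive definite, because the densities $f_{W,\theta}$ have a common support and so $\nabla^2\psi_W(\theta)$ is positive definite for all $\theta$.

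Finally, $\nabla^2\psi_W(\theta^\star+h/\sqrt N)/N=\nabla^2k_N(h)$, so (3.7) gives consistency of the observed information. Inserting the maximizer into (3.2) shows that twice the log-likelihood ratio equals $Z_N^\top\mathcal I^{-1}Z_N+o_{\mathbb P}(1)$. This proves (c). $\square$

### 3.3. Pseudo-likelihood-based $M$-estimators

For finite $\mathbb A$, direct evaluation of $\ell_\Lambda$ involves $|\mathbb A|^N$ configurations. Consider instead the maximizer $\widetilde\theta$ of
$$
\ell_W(\theta)=\sum_B\log f_{B,\theta}
$$
for a block design $W$. With single sites in place of blocks, this would be Besag's coding estimator [2]. The objective is concave. It can be evaluated, together with its first two derivatives, in $O(N|\mathbb A|^{v_N})$ operations.

**Theorem 2.** *Under the assumptions of Theorem 1, let $W$ be any block design. Then Theorem 1 holds with $(V_W,\ell_W,\psi_W,\widetilde\theta)$ in place of $(V_\Lambda,\ell_\Lambda,\psi_\Lambda,\widehat\theta)$, with the same $Z_N$ and $\mathcal I$. In particular,*
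$$
\sqrt N(\widetilde\theta-\widehat\theta)\to0\quad\text{in probability}.
$$

**Proof.** Steps 1–4 above were carried out for an arbitrary block design. $\square$

The blocks may grow arbitrarily slowly, and their size need not be adapted to $\theta^\star$. For example, $v_N\asymp\log\log N$ gives full efficiency at a cost of $N(\log N)^{O(1)}$ per evaluation.

One cannot usually tell whether $\theta^\star$ is regular. The next result shows that inference based on small blocks does not require knowing this. It extends the known normality of coding estimators [15, 16] to growing blocks.

**Theorem 3.** *Suppose that Assumption A holds. Let $\theta^\star$ be arbitrary, and let $\mathbb P$ be any Gibbs law with that parameter, stationary or not. If $W$ is a block design with $v_N=o(\sqrt N)$, then $\widetilde\theta$ exists with probability tending to one, $\widetilde\theta-\theta^\star=O_{\mathbb P}(N^{-1/2})$, and*
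$$
(\widetilde\theta-\theta^\star)^\top\,\nabla^2\psi_W(\widetilde\theta)\,(\widetilde\theta-\theta^\star)\Rightarrow\chi^2_p .
$$

Thus a single procedure is valid at every parameter and efficient at almost every parameter.

### 3.4. Applications

**Corollary 1 (Potts models and spin glasses).** *For Models 1 and 2 in any dimension, the conclusions of Theorems 1 and 2 hold at almost every parameter, under every stationary ergodic Gibbs law. If the external fields are fixed at any known values, including zero, they hold at almost every inverse temperature.*

Corollary 1 includes low temperatures, and it needs no information about the phases of the spin glass.

We turn to Model 3, in which the environment must be estimated. Let $\widehat\beta$ be the maximum likelihood estimator of the degree parameters based on the far pairs, which follow a $\beta$-model [5]. Let $\widetilde\theta$ maximize $\ell_W$ with $\widehat\beta$ in place of $\beta$. The quantities $Z_N$ and $\mathcal I$ refer to the model with $\beta$ known.

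**Corollary 2 (Generalized $\beta$-models).** *Consider Model 3 with $\alpha\in[0,1/2)$ and a block design with $v_N=O(\log N)$. For almost every $\theta^\star$ and every stationary ergodic Gibbs law, both estimators exist with probability tending to one, and*
$$
\|\widehat\beta-\beta\|_\infty=O_{\mathbb P}\Big(\sqrt{\log N/N^{1-\alpha}}\Big),\qquad
\sqrt N(\widetilde\theta-\theta^\star)=\mathcal I^{-1}Z_N+o_{\mathbb P}(1)\Rightarrow\mathsf N(0,\mathcal I^{-1}).
$$
*The observed information, evaluated at $(\widetilde\theta,\widehat\beta)$ and divided by $N$, converges to $\mathcal I$ in probability.*

When $\beta$ is known, the far pairs carry no information about $\theta$, so $\mathcal I^{-1}$ is the efficiency bound for that easier problem. The unknown degree parameters therefore cost nothing to first order. For comparison, Corollary 3 of [27] gives an error bound of order $\sqrt{\log N/N^{1-2\alpha}}$ for finite populations, under the restriction on overlap recalled in Section 1.1.

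The results have three limitations. First, the efficiency statements use stationarity and the geometry of $\mathbb Z^d$, and we prove nothing about dependence graphs that are expanders. Second, efficiency refers to the model conditional on the boundary, and we do not claim that the boundary itself is uninformative. Third, we give no rate at which the block information $\mathcal I_B$ approaches $\mathcal I$.

## Appendix A. Auxiliary results for Theorem 1

We use the following comparison repeatedly. If the density of one probability law with respect to another lies in $[e^{-\varepsilon},e^{\varepsilon}]$, then the covariance matrices $\Sigma'$ and $\Sigma$ of a bounded random vector under the two laws satisfy
$$
e^{-\varepsilon}\,\Sigma\preceq\Sigma'\preceq e^{\varepsilon}\,\Sigma. \tag{A.1}
$$
This follows from $\operatorname{Var}Y=\min_y\mathbb E(Y-y)^2$.

**Lemma 4.** *Under Assumption A, for any $\theta^\star$, any Gibbs law with that parameter and any block design, $\lambda_{\min}(V_W)\ge cN$ with probability tending to one.*

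**Proof.** Let $Q_i$ be the cube of radius $2r$ about $i$, and let $G_i$ be the translate of $G$ to $i$. The density $f_{Q_i,\theta^\star}$ is bounded above and away from zero. By (A.1), $V_{Q_i}$ is at least a constant multiple of the covariance of $S_{Q_i}$ under $\nu^{Q_i}$.

That covariance is at least the expected conditional covariance given all coordinates but $x_i$. The latter equals $G_i$, because $S_{Q_i}-S_{\{i\}}$ does not involve $x_i$, and $S_{\{i\}}$ involves only coordinates in $Q_i$. Hence $V_{Q_i}\succeq cG_i$.

Cubes whose centers are congruent modulo $6r+1$ are separated. Apply Lemma 1(i) to each residue class and average. Since $G_i$ depends only on $\omega$,
$$
V_W\succeq c\sum_{i:\,Q_i\subseteq W}G_i .
$$
The sum omits only $o(N)$ sites of $\Lambda$, and $G$ is bounded. By the ergodic theorem for $\omega$, the sum is $N(\mathbb E\,G+o_{\mathbb P}(1))$. $\square$

## Appendix B. Proof of Theorem 3

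Work on the $\mathcal F_W$-measurable event $\lambda_{\min}(V_W)\ge cN$ of Lemma 4. Given $\mathcal F_W$, the vector $Y_N=V_W^{-1/2}U_W$ is a sum of independent centered vectors of norm at most $Cv_N/\sqrt N=o(1)$. Its covariance is the identity. Hence $Y_N$ is asymptotically standard normal.

On each block, the ratio $f_{B,\theta^\star+\delta}/f_{B,\theta^\star}$ lies between $e^{-Cv_N|\delta|}$ and $e^{Cv_N|\delta|}$. Summing (A.1) over the blocks gives
$$
e^{-Cv_N|\delta|}\,V_W\preceq\nabla^2\psi_W(\theta^\star+\delta)\preceq e^{Cv_N|\delta|}\,V_W. \tag{B.1}
$$
For $\delta=V_W^{-1/2}h$ with $h$ bounded, we have $v_N|\delta|\to0$. Taylor's theorem then yields
$$
\ell_W(\theta^\star+V_W^{-1/2}h)-\ell_W(\theta^\star)=\langle h,Y_N\rangle-\tfrac12|h|^2+o(1),
$$
uniformly on bounded sets. The concavity argument of Step 4 gives existence of $\widetilde\theta$ and $V_W^{1/2}(\widetilde\theta-\theta^\star)=Y_N+o_{\mathbb P}(1)$. In particular, $\widetilde\theta-\theta^\star=O_{\mathbb P}(N^{-1/2})$. By (B.1), the quadratic form in the theorem equals $|Y_N|^2+o_{\mathbb P}(1)$. $\square$

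## Appendix C. Proofs of Corollaries 1 and 2

**Checking Assumption A.** For finite $\mathbb A$, it suffices that, with positive probability, the changes in $S_{\{0\}}$ caused by changing $x_0$ span $\mathbb R^p$.

- In Model 1, change $x_0$ from $q$ to $k<q$, with all neighbors equal to $k$ or all equal to $q$. The first coordinate changes by $2d$ or $-2d$, and the remaining coordinates change by the $k$th unit vector. These changes span $\mathbb R^q$.
- In Model 2, changing $x_0$ from $-1$ to $1$ produces the change $2(y,1)$, where $y$ is the coupling-weighted sum of the neighbors. With positive probability, some configuration has $y\ne0$. Reversing the neighbors gives $2(-y,1)$.
- In Model 3, closing a triangle within a subpopulation of an otherwise empty graph changes the statistic by $3$.

Fixing some parameters moves their terms into $a$ and preserves Assumption A. Since almost every parameter of each family is regular, Corollary 1 follows.

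For Corollary 2, let $\theta^\star$ be regular and put $n=N^{1-\alpha}$. For a vector $\eta$ of degree parameters, let $\pi_{ij}(\eta)$ be the edge probability of a far pair. Define
$$
F_i(\eta)=\sum_{j:\,\{i,j\}\text{ far}}\big(X_{ij}-\pi_{ij}(\eta)\big),\qquad H(\eta)=-\nabla F(\eta),\qquad H=H(\beta).
$$
The likelihood equations are $F(\widehat\beta)=0$.

**Bounding $H^{-1}$.** The weights $w_{ij}=\pi_{ij}(\beta)(1-\pi_{ij}(\beta))$ are of exact order $N^{-\alpha}$. The sum of $(u_i+u_j)^2$ over all pairs is at least $(N-2)|u|^2$. The near pairs contribute at most $C|u|^2$ to it, since each node belongs to boundedly many of them. Hence, for large $N$,
$$
u^\top Hu=\sum_{\{i,j\}\text{ far}}w_{ij}(u_i+u_j)^2\ge cn|u|^2. \tag{C.1}
$$
Suppose that $\|Hu\|_\infty\le1$. Then (C.1) gives $|u|\le C\sqrt N/n$, and so $\sum_j|u_j|\le CN/n$. Row $i$ of $Hu$ gives
$$
cn|u_i|\le1+CN^{-\alpha}\sum_j|u_j|\le C.
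$$
Thus $\|H^{-1}\|_\infty\le C/n$.

**Bounding $\widehat\beta-\beta$.** Let $\varepsilon=C_0\sqrt{\log N/n}$ with $C_0$ large. By Bernstein's inequality and a union bound, $\|H^{-1}F(\beta)\|_\infty\le\varepsilon/2$ with probability tending to one.

Consider the map $T(\eta)=\eta+H^{-1}F(\eta)$ on the ball $\|\eta-\beta\|_\infty\le\varepsilon$. On this ball $\|H(\eta)-H\|_\infty\le Cn\varepsilon$, so $\|\nabla T\|_\infty\le C\varepsilon$. For large $N$, the map is therefore a contraction of the ball into itself. Its fixed point is a root of $F$, and it is the only root because the log-likelihood is strictly concave. In the maximum norm,
$$
\|\widehat\beta-\beta\|_\infty\le\varepsilon,\qquad\widehat\beta-\beta=H^{-1}F(\beta)+O(\varepsilon^2). \tag{C.2}
$$

**Bounding the change in the score.** Write $\psi_W(\theta,\eta)$ to display the degree parameters. The density on a block $B$ is an exponential family in $(\theta,\eta)$, in which $\eta_i$ multiplies a bounded count of near edges at $i$. Only $O(|B|)$ nodes occur in block $B$, and each node occurs in boundedly many blocks.

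The second and third derivatives of $\psi_B$ are covariances and third cumulants of these statistics. Since $\sum_B|B|^3\le Nv_N^2$, Taylor's theorem gives
$$
\partial_\theta\psi_W(\theta^\star,\widehat\beta)-\partial_\theta\psi_W(\theta^\star,\beta)
=\langle g,\widehat\beta-\beta\rangle+O(Nv_N^2\varepsilon^2), \tag{C.3}
$$
where $\|g\|_\infty\le Cv_N$, and $g$ depends only on $\beta$ and the near edges.

Given $\beta$ and the near edges, $F(\beta)$ has mean zero and covariance $H$. So $\langle g,H^{-1}F(\beta)\rangle$ has conditional mean zero and, by (C.1), conditional variance $g^\top H^{-1}g\le CNv_N^2/n$. Together with (C.2), this shows that (C.3) is
$$
O_{\mathbb P}\big(v_NN^{\alpha/2}+v_N^2N^\alpha\log N\big)=o_{\mathbb P}(\sqrt N),
$$
because $\alpha<1/2$.

**Conclusion.** By (C.3) and (3.5), the score of the estimated objective at $\theta^\star$ is $\sqrt N\,(Z_N+o_{\mathbb P}(1))$. By (A.1) and Step 1, uniformly for bounded $h$,
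$$
\partial_\theta^2\psi_W(\theta^\star+h/\sqrt N,\widehat\beta)=V_W\exp\big\{O\big(v_N(N^{-1/2}+\varepsilon)\big)\big\}=N(\mathcal I+o_{\mathbb P}(1)).
$$
The estimated objective therefore satisfies (3.2), and Step 4 completes the proof. $\square$

## Appendix D. Proof of Proposition 1

The argument uses the competition between a field of order $1/L$ and the boundary, studied in detail in [26].

Let $M=\sum_{i\in\Lambda}X_i$. Up to a constant, $\ell_\Lambda(\theta)=\theta M-\psi(\theta)$, where $\psi$ is the log partition function given the boundary. Reversing all spins in $\Lambda$ changes each of the $4L$ boundary terms by at most $2\lambda$. Combining this with the convexity of $\psi$ gives, for $y>0$,
$$
\psi(-y)\ge\psi(y)-8\lambda L\ge\psi(0)+y\,\mathbb E[M\mid\mathcal F_\Lambda]-8\lambda L.
$$
The plus phase is ergodic, so both $M/L^2$ and $\mathbb E[M\mid\mathcal F_\Lambda]/L^2$ tend to $m$ in $L^1$. Taking $y=t/L$,
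$$
\ell_\Lambda(-t/L)-\ell_\Lambda(0)\le L\,\big(8\lambda-2tm+o_{\mathbb P}(1)\big).
$$
If $t>4\lambda/m$, the right side is negative with probability tending to one. By concavity, $\widehat\theta>-t/L=-t/\sqrt N$ on that event. $\square$
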